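\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{exs}{Examples}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathfrak{KK}^{alg}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Cone}{Cone}

\title{Bivariant K-theory of generalized Weyl algebras of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
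\keywords{K-theory, kk-theory, generalized Weyl algebras, hypertoric enveloping algebras}

\begin{document}

\begin{abstract}
We determine the class in $\KK$, and in algebraic $kk$-theory, of
$\CC[h](\sigma,P)$ for every automorphism $\sigma$ and every nonconstant $P$.
We do the same for the central quotients of hypertoric enveloping algebras,
in every rank and for every parameter. The class is $\CC^r$, where $r$ is the
number of highest weights. Moreover $K_0=\ZZ^r$ and the negative $K$-groups
vanish. The examples include the differential operators on singular affine
toric varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Cuntz's bivariant $K$-theory \cite{Cu} makes locally convex algebras into the
objects of a triangulated category $\KK$. It applies to every complex algebra
of countable dimension, equipped with the fine topology, and the Weyl algebra
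becomes isomorphic to $\CC$ in it. Corti\~nas and Thom \cite{CT} constructed a
purely algebraic version $kk$, which recovers homotopy $K$-theory $KH$.

For $\sigma(h)=qh+h_0$ with $q\neq0$ and $P\in\CC[h]$, Bavula's generalized
Weyl algebra $\CC[h](\sigma,P)$ \cite{Bav} is obtained by adjoining to $\CC[h]$
elements $x,y$ with
\[
xh=\sigma(h)x,\qquad hy=y\sigma(h),\qquad yx=P,\qquad xy=\sigma(P).
\]
Suppose that $P$ is nonconstant with $r$ distinct roots. Guti\'errez and Valqui
\cite{GV} proved that this algebra is isomorphic to $\CC^r$ in $\KK$ when
$\sigma$ has infinite order, and left the case of finite order open. They
extend the Toeplitz method of \cite{Cu} and of Gabriel and Grensing \cite{GG},
which concerns a single $\ZZ$-grading; see also Lescure \cite{Le} for
Cuntz--Pimsner rings. Earlier, Hodges \cite{Ho} had found $K_0=\ZZ^r$ when
$\sigma(h)=h-1$ and the roots are simple.

In this article we remove the condition on $\sigma$ and pass to arbitrary rank.
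Let $L=\ZZ^n$ act on $D=\CC[h_1,\dots,h_n]$ by $\sigma^v(h)=h-v$, and write
$D\rtimes L=\bigoplus_v u^vD$, where $u^vd=\sigma^v(d)u^v$.

\begin{defn*}
Let $\chi_1,\dots,\chi_N\colon L\to\ZZ$ be nonzero linear forms which span the
dual of $\RR^n$, and let $\lambda\in\CC^N$. We put
\begin{equation}\label{def}
A(\chi,\lambda)=\bigoplus_{v\in L}u^vp_vD\subseteq D\rtimes L,\qquad
p_v=\prod_{i=1}^N\ \prod_{\chi_i(v)<j\le0}\bigl(\chi_i(h)+\lambda_i+j\bigr).
\end{equation}
An algebra is of \emph{type I} if it is $\CC[h](\sigma,P)$ with $\sigma$
arbitrary and $P$ nonconstant, and of \emph{type II} if it is some
$A(\chi,\lambda)$.
\end{defn*}

For $n=1$, type II consists of the type I algebras with $\sigma(h)=h-1$. In
general $A(\chi,\lambda)$ is a central quotient of the invariants of a
diagonalizable group in the $N$-th Weyl algebra. Such quotients were studied by
Musson and Van den Bergh \cite{MV}, and by Braden, Licata, Proudfoot and Webster
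\cite{BLPW}, who call the invariants of a torus a hypertoric enveloping algebra.

Both types are $L$-graded, with $\deg x=1$ in type I. Fix a linear form $\xi$ on
$\RR^n$ which is injective on $L$. A \emph{highest weight} of $A$ is a zero in
$\CC^n$ of the ideal $\sum_{\xi(v)>0}A_{-v}A_v$ of $D$. These points parametrize
the simple highest weight modules. In type I, with $\xi(1)>0$, they are the
roots of $P$. Our main result, proved as Theorems \ref{main} and \ref{K0}, is
the following.

\begin{mainthm}
Let $A$ be of type I or II. The number $r$ of highest weights of $A$ is finite
and independent of $\xi$, and
\[
A\cong\CC^r\quad\text{in $kk$ and in $\KK$}.
\]
Moreover $K_0(A)\cong\ZZ^r$ and $K_j(A)=0$ for $j<0$.
\end{mainthm}

We assume neither unimodularity of $\chi$, nor genericity of $\lambda$, nor
finite global dimension. The table compares this with \cite{GV}, where constant
$P$ is also treated.

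\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
Algebra & In \cite{GV} & Here\\ \hline
Type I, $\sigma$ of infinite order & $\CC^r$ in $\KK$ & also in $kk$; $K_0=\ZZ^r$\\ \hline
Type I, $q\ne1$ a root of unity, or $\sigma=\mathrm{id}$ & open & $\CC^r$; $K_0=\ZZ^r$\\ \hline
Type II, all $n$, $\chi$, $\lambda$ & $n=1$ & $\CC^r$; $K_0=\ZZ^r$\\ \hline
Commutative version of type II, $n=2$ & --- & not always some $\CC^m$\\ \hline
\end{tabular}
\end{center}

Two natural strengthenings are false. In higher rank one cannot allow the
trivial action (Proposition \ref{commutative}). Also, $K_1(A)\to KH_1(A)$ need
not be injective: in type I, if no root of $P$ is periodic, we show that
$K_*(A)\cong K_*(\CC[h]/(P))$ (Proposition \ref{higher}). We do not treat
$q$-deformations, or the positive Quillen $K$-groups, in higher rank.

For the proof we replace $A$ by a Morita equivalent algebra $\Lambda\rtimes L$.
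Here $\Lambda$ is an algebra of matrices over $D$, indexed by the chambers, some
of them degenerate, of a periodic real hyperplane arrangement. There are $r$
orbits of chambers, and we show that $\Lambda$ can be replaced by its diagonal
matrices with entries in $\CC$. The use of lattice points in chambers goes back
to \cite{MV}, and algebras indexed by the chambers of a periodic arrangement
occur in the work of McBreen and Webster \cite{MW}. We order the chambers by
their distance to a point. This order is due to Lofano and Paolini \cite{LP},
who applied it to Salvetti complexes, building on Delucchi \cite{De}.

Section \ref{basic} contains the results on bivariant $K$-theory that we need.
Section \ref{gwa} constructs and counts the chambers. The invariants are
computed in Section \ref{invariants}.

\section{Basic results on bivariant K-theory}\label{basic}

\subsection{Properties of $kk$ and $kk^{alg}$}

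Algebras are complex and need not be unital. A homomorphism $\phi$ is an
\emph{equivalence} if its class $[\phi]$ in the triangulated category $kk$ is
invertible. We use the following facts from \cite{CT}.
\begin{enumerate}
\item[(K1)] Polynomially homotopic homomorphisms have the same class. Corner
inclusions $B\to M_m(B)$, $m\le\infty$, are equivalences. Classes are additive
for sums of orthogonal homomorphisms.
\item[(K2)] Extensions give exact triangles, naturally. So if two components of
a morphism of extensions are equivalences, the third is one.
\item[(K3)] An automorphism $\tau$ of $B$ gives an exact triangle
$B\xrightarrow{1-[\tau^{-1}]}B\to B\rtimes_\tau\ZZ$ \cite[\S7.4]{CT}.
\item[(K4)] An additive, half exact, homotopy invariant, $M_\infty$-stable
functor from algebras to abelian groups factors through $kk$ \cite[\S6.6]{CT}.
\end{enumerate}
It follows that $B_0\to B$ is an equivalence if $B$ is $\NN$-graded. Algebras
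with zero product are contractible, so a surjection with nilpotent kernel is an
equivalence. Finally, $\phi\colon B\to B'$ is an equivalence if and only if
\[
\Cone(\phi)=\{(b,p)\in B\times tB'[t]: p(1)=\phi(b)\}
\]
is zero in $kk$. The cones of a morphism of extensions form an extension.

For $j\le0$ the functors $K_j$ satisfy excision, commute with directed unions,
and invert corner inclusions and surjections with nilpotent kernel \cite{Bass}.
We call an equivalence \emph{strong} if it also induces isomorphisms on $K_j$
for all $j\le0$.

\begin{lem}\label{transfer}
An equivalence between algebras of countable dimension is invertible in $\KK$.
\end{lem}

\begin{proof}
Fix a locally convex algebra $X$. For any algebra $B$ put
$H(B)=\varinjlim kk_0^{alg}(X,B')$, where $B'$ runs over the subalgebras of
countable dimension, with the fine topology. For such algebras all linear maps
are continuous, so extensions are linearly split and polynomial homotopies are
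diffotopies. The map $B'\to M_\infty(B')$ is invertible in $\KK$ by
\cite[Lemma 7.2]{Cu}, applied to the matrix units. Every extension is a directed
union of extensions of countable dimension. Hence (K4) applies to $H$, and $H$
inverts equivalences. Since $X$ is arbitrary, Yoneda's lemma gives the result.
\end{proof}

\subsection{Morita equivalence}

Our corners will not be full, and the associated modules need not be
projective. The last step of the following proof is an algebraic form of
\cite[Lemma 7.2]{Cu}.

\begin{lem}\label{morita}
Let $R$ be an ideal of a unital algebra containing an idempotent $e$, and put
$B=eRe$. Suppose that there are sequences $b_\alpha\in(1-e)Re$ and
$a_\beta\in eR(1-e)$, $\alpha,\beta\ge1$, with
\[
(1-e)Re=\sum_\alpha b_\alpha B,\qquad eR(1-e)=\sum_\beta Ba_\beta,
\]
and that for each $\beta$ only finitely many $a_\beta b_\alpha$ are nonzero.
Then the inclusion of $B$ in the ideal $\langle B\rangle$ of $R$ which it
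generates is a strong equivalence.
\end{lem}

\begin{proof}
Put $a_0=b_0=e$ and $\Pi=(a_\beta b_\alpha)_{\beta,\alpha\ge0}$. We regard $\Pi$
as a row-finite matrix over the unitalization of $B$, whose zeroth row and
column are $(1,0,0,\dots)$. Let $M$ be $M_\infty(B)$ with the product
$X*Y=X\Pi Y$, and let $M'=M_\infty(B)\Pi\subseteq M_\infty(B)$. There are
surjective homomorphisms
\[
M\to\langle B\rangle,\quad X\mapsto\sum b_\alpha X_{\alpha\beta}a_\beta,
\qquad\qquad M\to M',\quad X\mapsto X\Pi.
\]
An element of either kernel satisfies $\Pi X\Pi=0$, so both kernels have cube
zero. It therefore suffices to treat $\iota\colon B\to M'$, $b\mapsto bE_{00}$.
If $\kappa\colon M'\to M_\infty(B)$ is the inclusion, then $\kappa\iota$ is a
strong equivalence.

We have $E_{0\alpha}M'\subseteq M'$ and $M'E_{\beta0}\subseteq M'$. Since
$\sum_\alpha E_{\alpha0}E_{0\alpha}=1$, the formula
\[
\begin{pmatrix}X_{11}&X_{12}\\X_{21}&X_{22}\end{pmatrix}\longmapsto
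\begin{pmatrix}X_{11}&(X_{12}E_{\beta0})_\beta\\
(E_{0\alpha}X_{21})_\alpha&(E_{0\alpha}X_{22}E_{\beta0})_{\alpha,\beta}\end{pmatrix}
\]
defines a homomorphism $M_2(M')\to M_{1+\infty}(M')$. On the first corner it is
a corner inclusion, so it is a strong equivalence. On the second corner it is
$M_\infty(\iota)\kappa$, which is thus a strong equivalence as well. So $\kappa$
acquires both a left and a right inverse, in $kk$ and on $K_j$ for $j\le0$.
Hence $\kappa$ and $\iota$ are strong equivalences.
\end{proof}

\begin{cor}\label{moritaK}
For every idempotent $e$ of an algebra $R$ and every $j\le0$, the map
$K_j(eRe)\to K_j(ReR)$ is bijective.
\end{cor}

\begin{proof}
The algebra $ReR$ is the directed union of the subalgebras
$\sum_{\alpha,\beta\ge0}b_\alpha(eRe)a_\beta$ given by finite families as above.
Apply Lemma \ref{morita} to each of them.
\end{proof}

\subsection{Crossed products by $\ZZ$}

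The next lemma takes the place of the Toeplitz extension. It is an algebraic
relative of Exel's exact sequence for semi-saturated circle actions \cite{Ex}.

\begin{defn}
Let $\tau$ be an automorphism and $J$ an ideal of an algebra $R$. Put
$J_i=\tau^i(J)$, $J^-=\sum_{i\le0}J_i$ and $J^+=\sum_{i\ge0}J_i$. We call
$(R,\tau,J)$ a \emph{chain} if $J^-+J^+=R$ and $J^-\cap J^+=J$.
\end{defn}

\begin{lem}\label{chain}
Let $(R,\tau,J)$ and $(R',\tau',J')$ be chains, and let $\phi\colon R\to R'$ be
an equivariant homomorphism with $\phi(J)\subseteq J'$. If $J_0\to J_0'$ and
$J_0+J_1\to J_0'+J_1'$ are equivalences, then so is
$R\rtimes\ZZ\to R'\rtimes\ZZ$.
\end{lem}

\begin{proof}
First let $\nu$ be an endomorphism of an algebra $B$ which is locally nilpotent,
meaning that every element is killed by a power of $\nu$. Then
$\Phi=\operatorname{diag}(1,\nu,\nu^2,\dots)$ maps $B$ to $M_\infty(B)$. By (K1)
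we have $[\Phi]=1+[\Phi][\nu]=1+[\nu][\Phi]$ in $kk(B,B)$, so $1-[\nu]$ is
invertible.

In a chain, $J^-\cap\tau J^+$ lies in $J^-\cap J^+$ and in $\tau(J^-\cap J^+)$,
and so equals $J_0\cap J_1$. Therefore
\[
R/(J_0\cap J_1)=R/J^-\times R/\tau J^+,\qquad R/J_0=R/J^-\times R/J^+ .
\]
Let $\alpha,\beta\colon R/(J_0\cap J_1)\to R/J_0$ be induced by $\mathrm{id}$ and
$\tau^{-1}$. Both respect these products. On the first factor $\alpha$ is the
identity and $\beta$ is locally nilpotent. On the second factor $\beta$ is an
isomorphism and $\beta^{-1}\alpha$, which is induced by $\tau$, is locally
nilpotent.

For each of these ideals and quotients $X$ of $R$, write $C(X)$ for the cone of
the map $X\to X'$ induced by $\phi$. The statements about $\alpha$ and $\beta$
hold for $R'$ and pass to the cones. Hence
\[
[\alpha]-[\beta]\colon C(R/(J_0\cap J_1))\to C(R/J_0)
\]
is invertible.

The cones $C(J_0)$, $C(J_1)$ and $C(J_0+J_1)$ are zero in $kk$. Since
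$J_0/(J_0\cap J_1)=(J_0+J_1)/J_1$, so is $C(J_0\cap J_1)$. Thus the projections
from $C(R)$ to $C(R/(J_0\cap J_1))$ and to $C(R/J_0)$ are equivalences. They
identify $[\alpha]-[\beta]$ with $1-[\tau^{-1}]$ on $C(R)$. By (K3), the algebra
$C(R)\rtimes\ZZ=\Cone(\phi\rtimes\ZZ)$ is zero in $kk$.
\end{proof}

\section{Generalized Weyl algebras}\label{gwa}

\subsection{Walls and matrix algebras}

We describe both types in one notation. In type I put $n=1$, $N=r$ and
$\chi_i=\mathrm{id}$, and factor $\sigma(P)=c\prod_{i=1}^r(h-c_i)^{m_i}$.

A \emph{wall} is a pair $w=(i,j)$ with $1\le i\le N$ and $j\in\ZZ$. Put
$\chi_w=\chi_i$, $w+v=(i,j+\chi_i(v))$ for $v\in L$, and
\[
f_w=\sigma^{-j}(h-c_i)^{m_i}\ \text{ in type I},\qquad
f_w=\chi_i(h)+\lambda_i+j\ \text{ in type II}.
\]
Then $\sigma^{-v}(f_w)=f_{w+v}$. For $s\in\ZZ^N$ put $s(w)=1$ if $s_i\ge j$, and
$s(w)=-1$ otherwise. Let $\sep(s,t)$ be the finite set of walls with
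$s(w)\ne t(w)$. Let $p_{st}$ be the product of the $f_w$ with $s(w)=-1$ and
$t(w)=1$. Comparing exponents, wall by wall, gives
\begin{equation}\label{product}
p_{st}\,p_{tt'}=p_{st'}\prod_{w\in\sep(s,t)\cap\sep(t,t')}f_w .
\end{equation}
We say that $t$ is \emph{between} $s$ and $t'$ if this holds in each coordinate.
Equivalently, the last product in \eqref{product} is empty.

For $S\subseteq\ZZ^N$ we obtain an algebra of finite matrices
\[
\Lambda(S)=\bigoplus_{s,t\in S}p_{st}D\,e_{st}.
\]
It contains $\CC^{(S)}=\bigoplus_s\CC e_{ss}$. Embed $L$ in $\ZZ^N$ by
$v\mapsto\hat v=(\chi_i(v))_i$. A subgroup $G\subseteq L$ which preserves $S$
acts on $\Lambda(S)$ by
$\tau_v(de_{st})=\sigma^{-v}(d)e_{s+\hat v,t+\hat v}$. We write
$\Lambda(S)\rtimes G=\bigoplus_v\Lambda(S)U_v$, with $U_va=\tau_v(a)U_v$.

In both types $A=\bigoplus_vu^vp_{\hat v,0}D\subseteq D\rtimes L$. In type I this
is seen by putting $x=u$ and $y=u^{-1}\sigma(P)$. The map
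$u^vd\mapsto U_{-v}\,d\,e_{\hat v,0}$ identifies $A$ with
$e_{00}(\Lambda(\hat L)\rtimes L)e_{00}$. The matrix units $U_ve_{00}U_{-v'}$
then give
\begin{equation}\label{matrix}
\Lambda(\hat L)\rtimes L\cong M_\infty(A).
\end{equation}

For $s\in\ZZ^N$ and $T\subseteq\ZZ^N$ define the ideal
\[
I(s,T)=\sum_{t\in T}D\prod_{w\in\sep(s,t)}f_w .
\]
If $T\cup\{s\}\subseteq S$, then by \eqref{product} this is the $(s,s)$ entry of
the ideal of $\Lambda(S)$ generated by $\Lambda(T)$. Likewise
$A_{-v}A_v=I(0,\{\hat v\})$.

\begin{lem}\label{corner}
Let $T\subseteq S\subseteq\ZZ^N$ be preserved by $G\subseteq L$. The inclusion of
$\Lambda(T)\rtimes G$ in the ideal which it generates in $\Lambda(S)\rtimes G$
is a strong equivalence.
\end{lem}

\begin{proof}
Let $s\in S\setminus T$. By Dickson's lemma, $T$ has finitely many minimal
elements in each of the $2^N$ orthants with vertex $s$. So there is a finite set
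$T_s\subseteq T$ such that for each $t\in T$ some $t'\in T_s$ is between $s$ and
$t$. Apply Lemma \ref{morita} with $e=\sum_{t\in T}e_{tt}$ and the elements
$p_{st'}e_{st'}$ and $p_{t's}e_{t's}$, where $s\in S\setminus T$ and $t'\in T_s$.
They generate by \eqref{product}. A product $a_\beta b_\alpha$ vanishes unless
both factors belong to the same $s$.
\end{proof}

\subsection{Chambers}

To the wall $w=(i,j)$ we attach the affine function
\[
g_w(z)=\chi_i(z)-\mu_i-j,\qquad z\in\RR^n,
\]
and we put $W_z=\{w:g_w(z)=0\}$. In type I we take $\mu_i=-i/(r+1)$, so that
$W_z$ has at most one element. In type II we choose a $\QQ$-linear bijection
$\rho\colon\CC\to\RR$ with $\rho(1)=1$ and take $\mu_i=\rho(\lambda_i)$. Applying
$\rho$ to coordinates, we have $g_w(-\rho(\zeta))=-\rho(f_w(\zeta))$. Thus in
type II
\begin{equation}\label{real}
W_{-\rho(\zeta)}=\{w:f_w(\zeta)=0\}\qquad\text{for all }\zeta\in\CC^n .
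\end{equation}

Let $F_z\subseteq\CC^n$ be the common zero set of the $f_w$ with $w\in W_z$.

\begin{lem}\label{flat}
The set $F_z$ is a nonempty affine subspace. If $W'\subseteq W_z$ and the forms
$\chi_w$ have the same span for $w\in W'$ as for $w\in W_z$, then the $f_w$ with
$w\in W'$ already cut out $F_z$.
\end{lem}

\begin{proof}
In type I we have $|W_z|\le1$ and both assertions are clear. In type II, $F_z$
is nonempty by \eqref{real}. The $f_w$, $w\in W_z$, are then affine functions
with a common zero, so they satisfy the same linear relations as the $\chi_w$.
\end{proof}

For $z\in\RR^n$ and $s\in\ZZ^N$ define $z\circ s\in\ZZ^N$ by
\[
(z\circ s)(w)=\begin{cases}\operatorname{sign}g_w(z)&w\notin W_z,\\
s(w)&w\in W_z.\end{cases}
\]
This is meaningful because $g_{(i,j)}(z)$ decreases strictly with $j$. The
hyperplanes $g_w=0$ form a locally finite family. Hence, for small
$\varepsilon>0$,
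\begin{equation}\label{compose}
z\circ(z'\circ s)=(z+\varepsilon(z'-z))\circ s .
\end{equation}

\begin{defn}
The set of \emph{chambers} is $\mcC=\{z\circ\hat v:z\in\RR^n,\ v\in L\}$. For a
chamber $s$ put
\[
\Delta_s=\{z:z\circ s=s\}=\{z:s_i\le\chi_i(z)-\mu_i\le s_i+1\text{ for all }i\}.
\]
\end{defn}

Each $\Delta_s$ is a nonempty polytope, possibly of dimension less than $n$. The
group $L$ acts freely on $\mcC$. By \eqref{compose}, $z\circ s$ is a chamber
whenever $s$ is one. In type I the chambers are the vectors
$(j-1,\dots,j-1,j,\dots,j)$, including the constant ones, and they form $r$
orbits.

\begin{lem}\label{lattice}
In type II, for every $s\in\mcC$ and $z'\in\RR^n$ there is $v'\in L$ such that
$\hat v'$ agrees with $s$ on $W_{z'}$.
\end{lem}

\begin{proof}
Write $s=z\circ\hat v$. For $w\in W_{z'}$ we have $g_w(z)=\chi_w(z-z')$. The
forms $\chi_w$ are rational, so there is $b\in L$ such that $\chi_w(b)$ and
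$\chi_w(z-z')$ have the same sign in $\{-1,0,1\}$ for all $w\in W_{z'}$. Take
$v'=v+lb$ with $l$ large. If $w\in W_{z'}\cap W_z$, then
$\hat v'(w)=\hat v(w)=s(w)$. If $w\in W_{z'}\setminus W_z$, then
$\hat v'(w)=\operatorname{sign}g_w(z)=s(w)$.
\end{proof}

\begin{prop}\label{replace}
The following inclusions are strong equivalences:
\[
A\longrightarrow\Lambda(\hat L)\rtimes L\longrightarrow
\Lambda(\hat L\cup\mcC)\rtimes L\longleftarrow\Lambda(\mcC)\rtimes L .
\]
\end{prop}

\begin{proof}
By \eqref{matrix} and Lemma \ref{corner}, it is enough to show that
$I(s,\hat L)=D$ for $s\in\mcC$, and that $I(\hat v,\mcC)=D$ for $v\in L$.

In type I we have $\hat L\subseteq\mcC$. A chamber $s$ is between
$\widehat{j-1}$ and $\hat\jmath$ for some $j$. The walls separating $s$ from these
two vectors form disjoint subsets of $\{(1,j),\dots,(r,j)\}$. The corresponding
products are coprime, so $I(s,\hat L)=D$.

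In type II let $\zeta\in\CC^n$ and $z=-\rho(\zeta)$. On $W_z$, the chamber $s$
agrees with an element of $\hat L$ by Lemma \ref{lattice}, and $\hat v$ agrees
with the chamber $z\circ\hat v$. By \eqref{real}, neither ideal vanishes at
$\zeta$. The Nullstellensatz finishes the proof.
\end{proof}

\begin{prop}\label{count}
The number $r$ of highest weights equals the number of $L$-orbits in $\mcC$. It
is finite and independent of $\xi$.
\end{prop}

\begin{proof}
A bounded set meets $\Delta_s$ for only finitely many $s$, so there are finitely
many orbits. Type I was treated above, so assume type II.

Let $L(z,v)$ be the set of $v'\in L$ such that $\hat v'$ agrees with $\hat v$ on
$W_z$. Call the pair $(z,v)$ \emph{extremal} if $v$ maximizes $\xi$ on $L(z,v)$.
Since $A_{-v}A_v=I(0,\{\hat v\})$, equation \eqref{real} shows that $\zeta$ is a
highest weight if and only if $(-\rho(\zeta),0)$ is extremal. Thus $r$ counts the
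$L$-orbits of extremal pairs. We show that the equivariant map
$(z,v)\mapsto z\circ\hat v$ is a bijection from extremal pairs to $\mcC$.

For any pair $(z,v)$ put $s=z\circ\hat v$ and
\[
\Gamma=\{b\in\RR^n:s(w)\chi_w(b)\ge0\text{ for all }w\in W_z\}.
\]
The set $L(z,v)$ consists of the lattice points of a polyhedron with recession
cone $\Gamma$. This cone is generated by lattice vectors, and $\xi$ vanishes on
no nonzero lattice vector. Hence $\xi$ attains a maximum on $L(z,v)$ if and only
if $\xi<0$ on $\Gamma\setminus\{0\}$. Near $z$ the polytope $\Delta_s$ coincides
with $z+\Gamma$. So this condition also says that $z$ is the unique maximum point
of $\xi$ on $\Delta_s$.

Now let $s\in\mcC$ be given. The edges of $\Delta_s$ have rational directions, so
$\xi$ has a unique maximum point $z$ on $\Delta_s$. The set of $v$ with
$z\circ\hat v=s$ is nonempty by Lemma \ref{lattice}, and it is a single set
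$L(z,v)$. By the previous paragraph $\xi$ attains a maximum on it, and it does so
at a unique point. This gives exactly one extremal pair over $s$.
\end{proof}

\subsection{Convexity and the Euclidean order}

A \emph{box} is the intersection of $\mcC$ with a product of $N$ intervals of
$\ZZ$, bounded or not. A chamber between two elements of a box belongs to the
box.

\begin{lem}\label{between}
If $s,t\in\mcC$ and $s_m<0<t_m$, there is a chamber $s'$ between $s$ and $t$ with
$s'_m=0$.
\end{lem}

\begin{proof}
The function $\chi_m-\mu_m$ is at most $0$ on $\Delta_s$ and at least $1$ on
$\Delta_t$. On a segment from $\Delta_s$ to $\Delta_t$ choose a point $z$ where it
equals $1/2$, and put $s'=z\circ s$. Then $s'_m=0$. If $s(w)=t(w)$, then
$s(w)g_w\ge0$ on the whole segment, and so $s'(w)=s(w)$.
\end{proof}

A \emph{flat} is a nonempty intersection of hyperplanes $g_w=0$, or $\RR^n$
itself. Choose $o\in\RR^n$ such that, for all flats $Z\subsetneq Z'$, the
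orthogonal projection of $o$ to $Z'$ is not in $Z$. This excludes countably many
proper affine subspaces. Let $z_s$ be the point of $\Delta_s$ nearest to $o$, and
put $\delta(s)=|z_s-o|$. Enumerate $\mcC$ so that $\delta$ is nondecreasing.
Part (2) below extends to $\mcC$ the validity of Euclidean orders proved in
\cite{LP}.

\begin{lem}\label{order}
Let $S$ be a box, $s\in S$ and $z=z_s$. Let $T$ be the set of predecessors of $s$
in $S$.
\begin{enumerate}
\item For $t\in T$ the set $\sep(s,t)\cap W_z$ is nonempty. The products of the
$f_w$ over these sets generate $I(s,T)$.
\item If $S=\mcC$, the zero set of $I(s,T)$ is $F_z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The chamber $t'=z\circ t$ agrees with $t$ on $W_z$ and with $s$ elsewhere. So
it lies in $S$, and $\sep(s,t')=\sep(s,t)\cap W_z$. Both assertions follow once
we know that $t'\in T$. If $z_t=z$, then $t'=t$. Otherwise \eqref{compose} shows
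that $\Delta_{t'}$ contains $z+\varepsilon(z_t-z)$ for small $\varepsilon>0$.
Since $|z_t-o|\le|z-o|$, strict convexity gives $\delta(t')<\delta(s)$.

(2) The ideal vanishes on $F_z$ by (1). Let $\zeta\notin F_z$ and
$W'=\{w\in W_z:f_w(\zeta)=0\}$. Let $Z$ and $Z'$ be the flats cut out by $W_z$
and $W'$. By Lemma \ref{flat} we have $Z\subsetneq Z'$. So $z$ is not the
projection of $o$ to $Z'$, and there are points $z'\in Z'$ arbitrarily near $z$
with $|z'-o|<|z-o|$. For such a point the chamber $t=z'\circ s$ precedes $s$, and
$\sep(s,t)\subseteq W_z\setminus W'$. The corresponding generator of $I(s,T)$
does not vanish at $\zeta$.
\end{proof}

\section{$kk^{alg}$ invariants and algebraic K-theory}\label{invariants}

\subsection{The class of $A$}

We begin with finitely many chambers, and then restore the translations one at a
time.

\begin{prop}\label{finite}
If $S$ is a finite box, $\CC^{(S)}\to\Lambda(S)$ is an equivalence.
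\end{prop}

\begin{proof}
We prove the assertion for the initial segments of $S$, by induction. Let $s$,
$z$ and $T$ be as in Lemma \ref{order}. The extension
$\CC^{(T)}\to\CC^{(T\cup\{s\})}\to\CC$ maps to the extension
\[
0\to\langle\Lambda(T)\rangle\to\Lambda(T\cup\{s\})\to D/I(s,T)\to0 .
\]
The map of ideals is an equivalence by induction and Lemma \ref{corner}. Grade
$D$ by degree in coordinates centered at a point of $F_z$. Each $f_w$ with
$w\in W_z$ is then homogeneous of positive degree. By Lemma \ref{order}(1),
$D/I(s,T)$ is $\NN$-graded with degree zero part $\CC$. So the map of quotients
is an equivalence too, and (K2) applies.
\end{proof}

\begin{prop}\label{diagonal}
The inclusion $\CC^{(\mcC)}\rtimes L\to\Lambda(\mcC)\rtimes L$ is an equivalence.
\end{prop}

\begin{proof}
Number the forms so that $\chi_1,\dots,\chi_n$ are linearly independent. For
$0\le m\le n$ let $G_m\subseteq L$ be the common kernel of $\chi_1,\dots,\chi_m$.
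An \emph{$m$-box} is a set
$\{s\in\mcC:a_i\le s_i\le b_i\text{ for }i\le m\}$ with $a_i,b_i\in\ZZ$. We show
by descending induction on $m$ that
\[
\CC^{(S)}\rtimes G_m\to\Lambda(S)\rtimes G_m
\]
is an equivalence for every $m$-box $S$. The case $m=0$ is the proposition.

For $m=n$ we have $G_n=0$, and the polytopes $\Delta_s$, $s\in S$, lie in a
bounded set. So $S$ is finite and Proposition \ref{finite} applies.

Assume the assertion for $m\ge1$, and let $S$ be an $(m-1)$-box. Write
$G_{m-1}=G_m\oplus\ZZ v$ with $d=\chi_m(v)>0$, and put
$S_a=\{s\in S:ad\le s_m<(a+1)d\}$. Consider
\[
R=\CC^{(S)}\rtimes G_m\subseteq R'=\Lambda(S)\rtimes G_m
\]
with the automorphism $\tau_v$. Let $J$ and $J'$ be the ideals of $R$ and $R'$
generated by the $e_{ss}$ with $s\in S_0$. Their $a$-th translates are generated
by the $e_{ss}$ with $s\in S_a$.

Since $R=\bigoplus_aJ_a$, the triple $(R,\tau_v,J)$ is a chain. If $s\in S_a$ and
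$t\in S_b$ with $a<0<b$, then $p_{st}e_{st}$ and $p_{ts}e_{ts}$ lie in $J'$, by
Lemma \ref{between} and \eqref{product}. Thus $R'/J'$ is the direct product of
the images of $\Lambda(\bigcup_{a<0}S_a)\rtimes G_m$ and
$\Lambda(\bigcup_{a>0}S_a)\rtimes G_m$. These two factors are the images of
$J'^-$ and $J'^+$, so $(R',\tau_v,J')$ is a chain.

Both $S_0$ and $S_0\cup S_1$ are $m$-boxes. By the induction hypothesis and Lemma
\ref{corner}, the maps $J_0\to J_0'$ and $J_0+J_1\to J_0'+J_1'$ are equivalences.
Lemma \ref{chain} now gives the assertion for $m-1$.
\end{proof}

\begin{thm}\label{main}
Let $A$ be of type I or II, with $r$ highest weights. Then $A\cong\CC^r$ in $kk$
and in $\KK$.
\end{thm}

\begin{proof}
By Proposition \ref{count}, $L$ acts freely on $\mcC$ with $r$ orbits. Hence
$\CC^{(\mcC)}\rtimes L\cong M_\infty(\CC^r)$. Propositions \ref{replace} and
\ref{diagonal} therefore connect $A$ to $\CC^r$ by equivalences between algebras
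of countable dimension. By Lemma \ref{transfer} they are invertible in $\KK$.
\end{proof}

Using the values of the various theories on $\CC$ (see \cite{CuT} for the
stabilization by Schatten ideals), we obtain the following.

\begin{cor}
We have $kk_0^{\mathcal L_p}(\CC,A)=\ZZ^r$, $kk_1^{\mathcal L_p}(\CC,A)=0$,
$HP_0(A)=\CC^r$, $HP_1(A)=0$, and $KH_j(A)\cong K_j(\CC)^r$ for all $j$.\qed
\end{cor}

\begin{exs}\
\begin{enumerate}
\item The quantum Weyl algebra $\CC\langle x,y\rangle/(xy-qyx-1)$ is of type I
with $\deg P=1$. It is isomorphic to $\CC$ in $\KK$ for every $q\ne0$, including
the roots of unity.

\item For $\lambda$ outside countably many hyperplanes, the forms $\chi_w$,
$w\in W_z$, are independent for every $z$. All sign patterns on $W_z$ are then
realized by lattice points. By the proof of Proposition \ref{count}, $z$ belongs
to one extremal pair if $|W_z|=n$, and to none otherwise. Counting these points
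modulo $L$ gives
\[
r=\sum_{i_1<\dots<i_n}|\det(\chi_{i_1},\dots,\chi_{i_n})| .
\]

\item Let $L=\{v\in\ZZ^{n+1}:\sum v_i=0\}$, let $\chi_0,\dots,\chi_n$ be the
coordinates, and put $\nu=\sum\lambda_i$. Then $A$ is the ring of $\nu$-twisted
differential operators on $\mathbb P^n$, a primitive factor of
$U(\mathfrak{sl}_{n+1})$. Take $\xi=\sum\xi_i\chi_i$ with $\xi_0>\dots>\xi_n$, and
use the coordinates $\theta_i=\chi_i(h)+\lambda_i$. A highest weight satisfies
$(\theta_i+1)\theta_j=0$ for $i<j$, so it has the form
\[
(\underbrace{-1,\dots,-1}_{m},\ \nu+m,\ 0,\dots,0),\qquad 0\le m\le n .
\]
Conversely, $A_{-v}A_v$ vanishes at this point unless $v_i\le0$ for $i<m$ and
$v_i\ge0$ for $i>m$, which forces $\xi(v)\le0$. Hence $A\cong\CC^n$ if
$\nu\in\{-1,\dots,-n\}$, and $A\cong\CC^{n+1}$ otherwise. The case $n=1$ is the
computation for $U(\mathfrak{sl}_2)$ in \cite{GV}.

\item Let $Y$ be a normal affine toric variety with a fixed point, and let the
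$\chi_i$ be the primitive generators of its cone. The ring $\mathcal D(Y)$ of
differential operators is $A(\chi,0)$ \cite{Mu}. Choose $b\in\RR^n$ with
$0<\chi_i(b)<1$ for all $i$. Then $\hat v$ records the signs of the $g_w$ at
$v+b$, a point on no hyperplane. By \eqref{compose}, the chambers are exactly the
regions of the arrangement. So $\mathcal D(Y)\cong\CC^r$, where $r$ is the number
of components of $\{z\in\RR^n/\ZZ^n:\chi_i(z)\notin\ZZ\text{ for all }i\}$.
\end{enumerate}
\end{exs}

\subsection{Algebraic K-theory}

Since $A$ may have infinite global dimension, Theorem \ref{main} does not by
itself determine $K_0(A)$. Put $\Lambda=\Lambda(\mcC)$. For $0\ne v\in L$ let
$\Lambda_v=\bigoplus_{l\ge0}\Lambda U_v^l$ be the skew polynomial algebra.

\begin{lem}\label{nil}
The group $K_0(\Lambda_v)$ is generated by the classes $[e_{ss}]$, and
$K_j(\Lambda_v)=0$ for $j<0$.
\end{lem}

\begin{proof}
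For a finite set $T\subseteq\mcC$ put $e_T=\sum_{t\in T}e_{tt}$. Let $s\in\mcC$,
let $T$ be its set of predecessors, and put
\[
R=e_{T\cup\{s\}}\Lambda_ve_{T\cup\{s\}},\qquad Q=R/Re_TR .
\]
The algebra $\Lambda_v$ is the union of these $R$. By excision, Corollary
\ref{moritaK} and induction, it suffices to prove that $K_0(Q)$ is generated by
$[1]$ and that $K_j(Q)=0$ for $j<0$.

Put $\theta=p_{s,s+\hat v}e_{s,s+\hat v}U_v$. By \eqref{product}, the corner
$e_{ss}\Lambda_ve_{ss}$ is the skew polynomial ring $D[\theta;\sigma^{-v}]$, and
$Q=\bigoplus_l(D/I_l)\theta^l$. Here $I_l$ is generated by the products of the
$f_w$ over the sets
\begin{equation}\label{sets}
\sep(s,t+l'\hat v)\cap\sep(t+l'\hat v,s+l\hat v),\qquad t\in T,\quad 0\le l'\le l .
\end{equation}
Let $z=z_s$. By Lemma \ref{order}(2), the radical $\pp$ of $I_0=I(s,T)$ is the
ideal of $F_z$. So $D/\pp$ is a polynomial ring.

Suppose that $\sigma^v(\pp)\ne\pp$. Then $F_z$ and its image are disjoint, being
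distinct points in type I and distinct translates in type II. Hence
$I_1\supseteq I_0+\sigma^{-v}(I_0)=D$ and $Q=D/I_0$, a nilpotent extension of
$D/\pp$.

Suppose that $\sigma^v(\pp)=\pp$. Then $\pp Q$ is a nilpotent ideal. In type II
we have $\chi_w(v)=0$ for all $w\in W_z$. So each set \eqref{sets} contains the
nonempty set $\sep(s,t)\cap W_z$. This gives $I_l\subseteq\pp$ and
$Q/\pp Q=(D/\pp)[\theta;\sigma^{-v}]$. In type I, either $\pp=0$, in which case
$T=\emptyset$ and the same formula holds, or $D/\pp=\CC$ and $Q/\pp Q$ is
$\CC[\theta]$ or $\CC[\theta]/(\theta^l)$ with $l\ge1$.

In every case $Q$ is a nilpotent extension of a polynomial ring, or of a skew
polynomial ring over one. These rings are regular noetherian, with
$K_0=\ZZ\cdot[1]$ and no negative $K$-theory.
\end{proof}

\begin{thm}\label{K0}
Let $A$ be of type I or II, with $r$ highest weights. Then $K_0(A)\cong\ZZ^r$
and $K_j(A)=0$ for $j<0$.
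\end{thm}

\begin{proof}
By Proposition \ref{replace} we may replace $A$ by $\Lambda\rtimes L$. The algebra
$\Lambda$ is a retract of $\Lambda_v$ and contains the $e_{ss}$. So the conclusion
of Lemma \ref{nil} holds for $\Lambda$, and
\[
N_j(v):=\ker\bigl(K_j(\Lambda_v)\to K_j(\Lambda)\bigr)=0\qquad\text{for }j\le0 .
\]

The additive category of finite sums of the modules $e_{ss}\Lambda$ carries an
action of $L$. It defines a homology theory $H^L_*$ on $L$-CW complexes with
$H_j^L(L/G)=K_j(\Lambda\rtimes G)$. We use two published results about it.
\begin{itemize}
\item If $X$ is the classifying space for the family of cyclic subgroups of $L$,
then $H_j^L(X)\to K_j(\Lambda\rtimes L)$ is bijective. This is the
Farrell--Jones conjecture with coefficients for $\ZZ^n$, proved in \cite{BFL}.
\item For $v\ne0$, the map $H^L_j(EL\times L/\ZZ v)\to H^L_j(L/\ZZ v)$ is split
injective with cokernel $N_j(v)\oplus N_j(-v)$. This is the twisted
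Bass--Heller--Swan theorem \cite{LS}.
\end{itemize}
The relative groups of $EL\times X'\to X'$ form a homology theory in $X'$. They
vanish in degrees $\le0$ when $X'$ is an orbit with cyclic stabilizer. By
induction over skeleta they vanish in degrees $\le 0$ for $X'=X$. Hence
$H_j^L(EL)\to K_j(\Lambda\rtimes L)$ is surjective for $j\le0$.

The spectral sequence $H_a(L;K_b(\Lambda))\Rightarrow H^L_{a+b}(EL)$ shows that
$H_j^L(EL)$ is zero for $j<0$, and is the group of coinvariants of $K_0(\Lambda)$
for $j=0$. So $K_j(\Lambda\rtimes L)=0$ for $j<0$, and $K_0(\Lambda\rtimes L)$ is
generated by $r$ classes $[e_{ss}]$, one for each orbit. By Proposition
\ref{diagonal} their images form a basis of $KH_0(\Lambda\rtimes L)$, so they are
independent.
\end{proof}

In positive degrees the multiplicities of the roots become visible.

\begin{prop}\label{higher}
Let $A=\CC[h](\sigma,P)$ be of type I, and put $\bar D=\CC[h]/(P)$. Suppose that
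no root of $P$ is periodic under $\alpha(c)=qc+h_0$. Then for every $j$
\[
K_j(A)\cong K_j(\CC)\oplus K_j(\bar D)/K_j(\CC)\cong K_j(\bar D).
\]
If $P$ has a multiple root, then $K_1(A)\to KH_1(A)$ is not injective.
\end{prop}

\begin{proof}
The algebra $D\rtimes\ZZ$ is the Ore localization of $A$ at the powers of $x$.
The localization theorem \cite{NR,Sch} gives a fibre sequence
$K(\mathcal M)\to K(A)\to K(D\rtimes\ZZ)$. Here $\mathcal M$ is the thick
subcategory of perfect complexes generated by the $A$-$\bar D$-bimodule
\[
M=A/Ax=\bigoplus_{l\ge0}y^l\bar D .
\]
Let $\gamma_1,\dots,\gamma_r$ be the roots of $P$, and decompose
$\bar D=\prod\bar D_i$ and $M=\bigoplus M_i$ accordingly.

The groups $\operatorname{Ext}_A^*(M,M)$ are computed by the complex
$x\colon M\to M$. It is the sum of $\bar D$ in degree zero and the complexes
$y^l\bar D\to y^{l-1}\bar D$ for $l\ge1$. On the $l$-th of these, the action of
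$d\in D$ through the first variable equals the action of $\sigma^l(d)$ through
the second. So it contributes to $\operatorname{Ext}^*_A(M_i,M_k)$ only if
$\gamma_i=\alpha^l(\gamma_k)$. By hypothesis this relation between roots has no
cycles. Thus $\operatorname{Ext}_A^*(M_i,M_i)=\bar D_i$, and the $M_i$, suitably
ordered, generate a semiorthogonal decomposition of $\mathcal M$. By additivity,
$M\otimes_{\bar D}-$ induces $K(\bar D)\simeq K(\mathcal M)$.

Compare this with the localization sequence of $\CC[x]\subseteq A$. The map
$K(\CC[x^{\pm1}])\to K(D\rtimes\ZZ)$ is an equivalence by the twisted
Bass--Heller--Swan theorem, since $D$ is regular and $K(\CC)\simeq K(D)$. We
obtain an exact sequence
\[
\cdots\to K_j(\CC)\to K_j(\CC[x])\oplus K_j(\bar D)\to K_j(A)\to K_{j-1}(\CC)\to\cdots .
\]
The first component of the first map is zero. Its second component is induced by
the unit $\CC\to\bar D$, and is split injective. This proves the formula.

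If $0\ne\nu\in\bar D$ is nilpotent, the formula shows that $1+\nu\in K_1(\bar D)$
has nonzero image in $K_1(A)$. The unit $1+t\nu$ of $\bar D[t]$ shows that this
image vanishes in $KH_1(A)$.
\end{proof}

\subsection{The commutative case in higher rank}

Replacing $\sigma^v$ by the identity, and each factor $\chi_i(h)+\lambda_i+j$ in
\eqref{def} by $\chi_i(h)+\lambda_i$, gives a commutative algebra
$A^{\mathrm{com}}(\chi,\lambda)$. For $n=1$ it is of type I and Theorem
\ref{main} applies. This does not persist in rank two.

\begin{prop}\label{commutative}
There are $\chi,\lambda$ with $n=2$ such that
$HP_1(A^{\mathrm{com}}(\chi,\lambda))\ne0$. This algebra is not isomorphic to any
$\CC^m$, in $kk$ or in $\KK$.
\end{prop}

\begin{proof}
Let $L=\{v\in\ZZ^3:\sum v_i=0\}$, and take each coordinate form five times, with
parameters $-2,\dots,2$. Put $P(t)=\prod_{|j|\le2}(t-j)$. The algebra is the
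coordinate ring of
\[
Y=\Bigl\{(x_i,y_i,t_i)_{i=1}^3:\ x_iy_i=P(t_i),\ \sum t_i=0\Bigr\}/\!\!/\,\CC^\times,
\]
where the $x_i$ have weight $1$ and the $y_i$ have weight $-1$. By \cite{FT},
$HP_1$ is the odd singular cohomology of $Y$ with complex coefficients.

Put $a_i=|x_i|^2-|y_i|^2$. By Kempf--Ness theory \cite{Sw}, $Y$ is homeomorphic
to the quotient of the locus $\sum a_i=0$ by $S^1$. The map
\[
\pi=(t_i,a_i)_i\colon Y\to\Bigl\{\sum t_i=0,\ \sum a_i=0\Bigr\}\cong\RR^6
\]
is proper, and is the quotient by $\TT=(S^1)^3/S^1$. The action is free over the
complement of the union $Z$ of the $15$ affine subspaces $\{t_i=j,\ a_i=0\}$,
$|j|\le2$. The fixed points correspond to the points lying on at least two of
these subspaces.

Two of the subspaces meet in one point if their indices $i$ differ, and are
disjoint otherwise. There are $19$ triple points, and therefore $75-3\cdot19=18$
double points. So $Y$ has $37$ fixed points, and its Euler characteristic is
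$37$. The space $Z$ is homotopy equivalent to its incidence graph, which is
connected with $15+37=52$ vertices and $3\cdot19+2\cdot18=93$ edges. Thus
$H^*(\RR^6,Z)$ is concentrated in degree $2$, where it has dimension $42$.

Put $Y'=\pi^{-1}(Z)$. The Leray spectral sequence gives
$H^4(Y,Y')\cong H^2(\RR^6,Z)\otimes H^2(\TT)$. The set $Y'$ is the image of the
loci $x_i=y_i=0$. It is an affine variety of complex dimension $2$, so
$H^3(Y')=0$. Hence $\dim H^4(Y)\ge42>37$, and $Y$ has nonzero odd cohomology.
Finally, $HP$ factors through $kk$ and through $\KK$, and $HP_1(\CC^m)=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFL} A. Bartels, F. T. Farrell and W. L\"uck, \emph{The Farrell--Jones conjecture for cocompact lattices in virtually connected Lie groups}, J. Amer. Math. Soc. 27 (2014).
\bibitem{Bass} H. Bass, \emph{Algebraic K-theory}, Benjamin, 1968.
\bibitem{Bav} V. Bavula, \emph{Generalized Weyl algebras and their representations}, Algebra i Analiz 4 (1992).
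\bibitem{BLPW} T. Braden, A. Licata, N. Proudfoot and B. Webster, \emph{Hypertoric category $\mathcal O$}, Adv. Math. 231 (2012).
\bibitem{CT} G. Corti\~nas and A. Thom, \emph{Bivariant algebraic K-theory}, J. Reine Angew. Math. 610 (2007).
\bibitem{Cu} J. Cuntz, \emph{Bivariant K-theory and the Weyl algebra}, K-Theory 35 (2005).
\bibitem{CuT} J. Cuntz and A. Thom, \emph{Algebraic K-theory and locally convex algebras}, Math. Ann. 334 (2006).
\bibitem{De} E. Delucchi, \emph{Shelling-type orderings of regular CW-complexes and acyclic matchings of the Salvetti complex}, Int. Math. Res. Not. (2008).
\bibitem{Ex} R. Exel, \emph{Circle actions on $C^*$-algebras, partial automorphisms, and a generalized Pimsner--Voiculescu exact sequence}, J. Funct. Anal. 122 (1994).
\bibitem{FT} B. Feigin and B. Tsygan, \emph{Additive K-theory and crystalline cohomology}, Funct. Anal. Appl. 19 (1985).
\bibitem{GG} O. Gabriel and M. Grensing, \emph{Six-term exact sequences for smooth generalized crossed products}, J. Noncommut. Geom. 7 (2013).
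\bibitem{GV} J. Guti\'errez and C. Valqui, \emph{Bivariant K-theory of generalized Weyl algebras}, J. Noncommut. Geom. 14 (2020), 639--666.
\bibitem{Ho} T. J. Hodges, \emph{Noncommutative deformations of type-A Kleinian singularities}, J. Algebra 161 (1993).
\bibitem{Le} T. Lescure, \emph{On the K-theory of algebraic Cuntz--Pimsner rings}, arXiv:2603.26222.
\bibitem{LP} D. Lofano and G. Paolini, \emph{Euclidean matchings and minimality of hyperplane arrangements}, Discrete Math. 344 (2021), 112232.
\bibitem{LS} W. L\"uck and W. Steimle, \emph{A twisted Bass--Heller--Swan decomposition for the algebraic K-theory of additive categories}, Forum Math. 28 (2016).
\bibitem{MW} M. McBreen and B. Webster, \emph{Homological mirror symmetry for hypertoric varieties I}, arXiv:1804.10646.
\bibitem{Mu} I. M. Musson, \emph{Rings of differential operators on invariant rings of tori}, Trans. Amer. Math. Soc. 303 (1987).
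\bibitem{MV} I. M. Musson and M. Van den Bergh, \emph{Invariants under tori of rings of differential operators and related topics}, Mem. Amer. Math. Soc. 136 (1998).
\bibitem{NR} A. Neeman and A. Ranicki, \emph{Noncommutative localisation in algebraic K-theory I}, Geom. Topol. 8 (2004).
\bibitem{Sch} M. Schlichting, \emph{Negative K-theory of derived categories}, Math. Z. 253 (2006).
\bibitem{Sw} G. W. Schwarz, \emph{The topology of algebraic quotients}, in: Topological methods in algebraic transformation groups, Progr. Math. 80, Birkh\"auser, 1989.
\end{thebibliography}

\end{document}
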